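\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{citethm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\G}{\mathcal G}
\newcommand{\HD}{\mathcal H}
\newcommand{\ID}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\kk}{\mathbf k}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\rhos}{{\boldsymbol\rho}}
\newcommand{\Id}{\mathbb I}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CFA}{\widehat{\mathit{CFA}}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CFAA}{\widehat{\mathit{CFAA}}}
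\newcommand{\CFDA}{\widehat{\mathit{CFDA}}}
\newcommand{\CFDD}{\widehat{\mathit{CFDD}}}
\newcommand{\DTP}{\mathbin{\widetilde\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inv}{inv}

\begin{document}
\title[The bordered mapping class group action]{A short proof of the mapping class group action in bordered Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bordered Heegaard Floer homology assigns modules to a three-manifold with parametrized boundary. Lipshitz, Ozsv\'ath and Thurston proved that a change of parametrization acts on these modules by a bimodule, and that these bimodules form an action of the mapping class groupoid. We deduce their theorem, with its gradings, from the theory for connected boundary, using ordinary differential bimodules and polygon counts. The main step is that an idempotent bimodule is trivial as soon as it is free of rank one on each side separately. The duality and Hochschild homology theorems follow as well.
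\end{abstract}
\maketitle

\section{Introduction}

Bordered Floer homology \cite{LOT1} extends $\widehat{\mathit{HF}}$ to three-manifolds with boundary. A pointed matched circle $\Z$ specifies a closed oriented surface $F(\Z)$, the complement $F^\circ(\Z)$ of a disk in it, and a differential graded (\emph{dg}) algebra $\A(\Z)$ over $\mathbb F_2$. A three-manifold $Y$ with a parametrization $\psi\colon F(\Z)\to\partial Y$ has two invariants: a right $A_\infty$-module $\CFA(Y,\psi)$ over $\A(\Z)$ and a left dg module $\CFD(Y,\psi)$ over $\A(-\Z)$. Since $\A(-\Z)=\A(\Z)^{\op}$, we freely write an action of $\A(-\Z)$ on one side as an action of $\A(\Z)$ on the other.

\subsection{Changing the parametrization}

The central result of \cite{LOT2} describes how these modules depend on $\psi$. Our goal is a simpler proof of it. Call an orientation-preserving diffeomorphism $F^\circ(\Z)\to F^\circ(\Z')$ \emph{strongly based} if it is standard on the boundary, and write $\DTP$ for the derived tensor product.

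\begin{theorem}[{\cite[Theorems 1--5]{LOT2}}]\label{thm:main}
A strongly based diffeomorphism $\phi\colon F^\circ(\Z)\to F^\circ(\Z')$ determines $(\A(\Z),\A(\Z'))$-bimodules $\CFAA(\phi)$, $\CFDA(\phi)$ and $\CFDD(\phi)$ with the following properties.
\begin{enumerate}
\item Up to quasi-isomorphism, they depend only on the isotopy class of $\phi$ relative to the boundary.
\item For parametrizations $\psi\colon F(\Z)\to\partial Y$ and $\psi'\colon F(\Z')\to-\partial Y'$,
\begin{align*}
\CFA(Y,\psi)\DTP\CFDA(\phi)&\simeq\CFA(Y,\psi\phi^{-1}),\\
\CFA(Y,\psi)\DTP\CFDD(\phi)&\simeq\CFD(Y,\psi\phi^{-1}),\\
\CFAA(\phi)\DTP\CFD(Y',\psi')&\simeq\CFA(Y',\psi'\phi),\\
\CFDA(\phi)\DTP\CFD(Y',\psi')&\simeq\CFD(Y',\psi'\phi).
\end{align*}
\item $\CFDA(\phi)\DTP\CFDA(\phi')\simeq\CFDA(\phi'\phi)$.
\item For the identity map $\Id$ of $F^\circ(\Z)$, we have $\CFDA(\Id)\simeq\A(\Z)$.
\end{enumerate}
In particular, the derived category of $\A(\Z)$ depends only on the genus of $F(\Z)$.
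\end{theorem}
(Parts (1)--(3) are proved in Section~\ref{sec:bimod}, and part (4) in Section~\ref{sec:id}.)

The algebra is graded by a central extension $G(\Z)$ of $H_1(F(\Z))$, and its modules by $G(\Z)$-sets. With gradings, the equivalences above become coherent:

\begin{theorem}[{\cite[Theorem 15]{LOT2}}]\label{thm:action}
In each genus, the functors $\mathcal F_\phi=\cdot\DTP\CFDA(\phi)$ give a weak action of the strongly based mapping class groupoid on the homotopy categories of set-graded $A_\infty$-modules over the algebras $\A(\Z)$. That is, there are natural isomorphisms $\mathcal F_{\phi'}\mathcal F_\phi\cong\mathcal F_{\phi'\phi}$ and $\mathrm{Id}\cong\mathcal F_\Id$ satisfying the associativity and unit axioms. The functors preserve the subcategories of modules graded by $G(\Z)$ itself, and are triangulated on them.
\end{theorem}
(See Section~\ref{sec:mcg} for the proof.)

\subsection{Earlier proofs}

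The proof in \cite{LOT2} has two large components. The first is a theory of type \emph{DA} bimodules: a calculus of $A_\infty$-bimodules and their boundedness conditions, and a new count of holomorphic curves with its own structure equation and invariance proof. The second, needed for part (4), is a computation of the homology of $\A(\Z)$ together with a proof that Massey products of short chords generate it.

The simplest earlier proof that we know, and the closest to ours, replaces the second component by \cite[Theorem 12]{LOT3}. That paper keeps the first component and extends it to Heegaard diagrams in which $\beta$-curves also reach the boundary. It then identifies the bimodule of one such diagram, due to Auroux \cite{Aur} and Zarev \cite{Za2}, with $\A(\Z)$, matching the differential and both actions. A third approach, by Zhan \cite{Zh1,Zh2}, is combinatorial and rests on an explicit chain homotopy and on the bimodules of arcslides.

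We use neither component, and no $\beta$-bordered diagrams. From Floer theory we take only the invariance of $\CFA$ and $\CFD$, their gradings, and their description on nice diagrams. Two observations make this enough.
\begin{itemize}
\item One can \emph{define} $\CFDA(\phi)$ as $\CFDD(\Id)\otimes\CFAA(\phi)$. It then needs no structure equation or invariance proof of its own, and all tensor products are ordinary ones.
\item The bimodule $\CFDA(\Id)$ is idempotent, so its left and right actions may be tested separately (Lemma~\ref{lem:cancel}). Each test takes place in an ordinary bordered diagram. The test on the right uses the Auroux--Zarev triangle, but only computes the differential of, and the action on, a single element.
\end{itemize}
As a result, we never need to write down the product or the differential of $\A(\Z)$.

Several ideas are borrowed. Pairing by nice diagrams comes from \cite{LOT1,LOT2}, after Sarkar and Wang \cite{SW}. The definitions of $\CFAA$ and $\CFDD$, the remark that they determine $\CFDA$, the plan of cancelling an invertible idempotent, and the grading argument of Lemma~\ref{lem:rigid} are from \cite{LOT2}. Our way of closing up the triangle amounts to attaching the half-identity diagram of \cite{LOT3}. Lemma~\ref{lem:cancel} is an elementary case of derived Morita theory \cite{Ke1}. We do not reprove the separate calculations in \cite{LOT2} of the homology of the algebra and of the genus one bimodules, and we do not define $\CFDA$ on arbitrary diagrams.

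\subsection{Organization}

Section~\ref{sec:alg} contains the algebra, and Section~\ref{sec:diag} the background on Heegaard diagrams. In Section~\ref{sec:bimod} we construct the bimodules and glue them. Section~\ref{sec:id} treats the identity map, and Section~\ref{sec:mcg} gradings and coherence. In Section~\ref{sec:dual} we deduce the duality and Hochschild homology theorems of \cite{LOT2}.

\section{Algebras and modules}\label{sec:alg}

\subsection{Differential bimodules}

Algebras are finite-dimensional over $\mathbb F_2$, and gradings are ignored until Section~\ref{sec:mcg}. The symbol $\simeq$ means isomorphism in the derived category. The homotopy category of $A_\infty$-modules over a dg algebra is equivalent to its derived category \cite{Ke2}, so we may work with dg modules.

Call a left dg $\A$-module \emph{cellular} if it has a finite filtration with quotients of the form $\A I$, where $I$ is an idempotent cycle. For an $(\A,\B)$-bimodule, require quotients of the form $\A I\otimes J\B$. Tensoring with a cellular module preserves quasi-isomorphisms, and morphisms out of it in the derived category are homotopy classes of dg module maps \cite{Ke1}.

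If $X$ is a cellular bimodule and $N$ is a finite-dimensional left dg $\B$-module, then $X\otimes_\B N$ is a cellular left module. Indeed, it is filtered by modules $\A I\otimes JN$, and the complex $JN$ has a filtration with one-dimensional quotients. In particular, $X$ is cellular on each side separately.

\begin{lemma}\label{lem:cancel}
Let $E$ be a dg $(\A,\A)$-bimodule which is cellular as a left module. Suppose that
\begin{enumerate}
\item[(a)] $E\simeq\A$ as left modules,
\item[(b)] $E\simeq\A$ as right modules, and
\item[(c)] $E\otimes_\A E\simeq E$ as bimodules.
\end{enumerate}
Then $E\simeq\A$ as bimodules.
\end{lemma}

\begin{proof}
Write $\Hom$ for the complex of left module maps, and let $E^\vee=\Hom(E,\A)$. Since $E$ is cellular, $\Hom(E,E)=E^\vee\otimes_\A E$. Right multiplication is a map of dg bimodules
\[
r\colon\A\to\Hom(E,E)=E^\vee\otimes_\A E.
\]
By (b), a nonzero class in $H_*(\A)$ acts nontrivially on the right of $H_*(E)$, so $r$ is injective on homology. By (a), the homologies of its source and target have the same dimension. So $r$ is a quasi-isomorphism, and
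\begin{equation}\label{eq:cancel}
E=\A\otimes E\simeq E^\vee\otimes E\otimes E\simeq E^\vee\otimes E\simeq\A.
\end{equation}
Here (c) may be applied because $\cdot\otimes_\A E$ preserves quasi-isomorphisms, so that all these tensor products are derived ones.
\end{proof}

\subsection{The algebra of a pointed matched circle}

We recall some notation from \cite[Chapter 3]{LOT1}. A pointed matched circle of genus $k$ has marked points $1,\dots,4k$, numbered from the basepoint. They are matched in pairs so that surgery on the pairs gives a single circle. Let $M(p)$ be the pair containing $p$.

A basis element $a$ of $\A=\A(\Z)$ is a set of \emph{strands} $(p,q)$, with $p\le q$, for which the pairs $M(p)$ are distinct and the pairs $M(q)$ are distinct. The \emph{horizontal} strands $(p,p)$ and $(p',p')$ are identified when $M(p)=M(p')$. The other strands are \emph{chords}. For each set $s$ of pairs there is an idempotent $I(s)$ made of horizontal strands, and $a=I(s)\,a\,I(t)$ for $s=\{M(p)\}$ and $t=\{M(q)\}$. For a set $\rhos$ of chords, $a(\rhos)$ is the sum of the basis elements having exactly those chords. The basis elements containing a chord span a dg ideal $\A_+$, and we put $\kk=\A/\A_+$.

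In $\A(\Z_1\#\Z_2)$, the basis elements with no chord running between the summands span the dg subalgebra $\A(\Z_1)\otimes\A(\Z_2)$, and the rest span a dg ideal. This gives dg algebra maps
\begin{equation}\label{eq:incl}
\A(\Z_1)\otimes\A(\Z_2)\to\A(\Z_1\#\Z_2)\to\A(\Z_1)\otimes\A(\Z_2).
\end{equation}

\section{Bordered Heegaard diagrams}\label{sec:diag}

\subsection{The invariants for connected boundary}

A bordered Heegaard diagram $\HD$ is a genus $g$ surface $\Sigma$ with one boundary circle and a basepoint on it, carrying $g$ disjoint $\beta$-circles and a disjoint family of $2k$ $\alpha$-arcs and $g-k$ $\alpha$-circles. Each family has connected complement. The ends of the arcs make $\partial\Sigma$ a pointed matched circle. The three-manifold is $\Sigma\times[0,1]$ with two-handles attached along the circles, and $F^\circ$ is a neighborhood in $\Sigma\times\{0\}$ of the $\alpha$-arcs and of $\partial\Sigma$ cut at the basepoint.

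A \emph{generator} $\x$ is a set of intersection points, one on each circle and at most one on each arc. A \emph{domain} is an integer combination of the regions cut out by the curves, with coefficient zero at the basepoint. It is \emph{periodic} if its boundary inside $\Sigma$ is a sum of whole curves. The diagram is \emph{admissible} if every nonzero periodic domain has coefficients of both signs. It is \emph{provincially admissible} if this holds for those vanishing along $\partial\Sigma$. A diagram without $\alpha$-circles is provincially admissible, since such a domain would be bounded by $\beta$-circles alone.

A \emph{half-strip} is an embedded quadrilateral whose sides lie, in order, on $\partial\Sigma$, an $\alpha$-arc, a $\beta$-circle and an $\alpha$-arc. Its side on $\partial\Sigma$ is a chord. It moves a point of a generator from the corner on the chord's initial $\alpha$-side to the corner on its final one. An embedded bigon, rectangle or half-strip is \emph{empty} if no stationary point of the generator lies in its interior.

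\begin{citethm}[\cite{LOT1}]\label{thm:input}\leavevmode
\begin{enumerate}
\item[(a)] A provincially admissible diagram defines modules $\CFA$ and $\CFD$. Up to $A_\infty$-homotopy equivalence and dg homotopy equivalence respectively, they depend only on the bordered three-manifold.
\item[(b)] Every bordered three-manifold has an admissible diagram in which each region away from the basepoint is a disk with at most four corners.
\item[(c)] Choose some of the intervals into which the arcs cut $\partial\Sigma$, including that of the basepoint, and call the adjacent regions \emph{excluded}. Suppose that all other regions are disks with at most four corners. Then the domains from $\x$ to $\y$ avoiding the excluded regions contribute exactly the following.
\begin{itemize}
\item An empty bigon or rectangle contributes $\y$ to $\partial\x$, in both modules.
\item An empty half-strip with chord $\rho$ contributes $a(-\rho)\y$ to $\partial\x$ in $\CFD$.
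\item A collection of empty half-strips moving distinct points of $\x$, none lying in the interior of another, with set of chords $\rhos$, contributes $\y$ to $\x\cdot a(\rhos)$ in $\CFA$.
\end{itemize}
In particular, they contribute no higher $A_\infty$-operations.
\end{enumerate}
\end{citethm}

Part (a) is \cite[Theorems 1.1 and 1.2]{LOT1}, and (b) and (c) are in \cite[Chapter 8]{LOT1}. There (c) is stated with one excluded region. Its proof involves only the regions which the domain covers, and the version with several excluded regions is in \cite[Section 7]{Za1}.

\subsection{Cobordisms and split diagrams}

A \emph{cobordism} from $\Z$ to $\Z'$ is a three-manifold bordered by $(-\Z)\#\Z'$. Its boundary consists of $-F^\circ(\Z)$, an annulus, and $F^\circ(\Z')$, and cobordisms are composed by gluing along the surfaces $F^\circ$. (These are the strongly bordered manifolds of \cite{LOT2} with the framed arc drilled out.) We allow either circle to have genus zero, so that ordinary bordered manifolds are cobordisms too.

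The mapping cylinder $M_\phi$ is $[0,1]\times F^\circ(\Z')$, with its left end parametrized by $\phi$ and its right end by the identity. It depends only on the isotopy class of $\phi$. Absorbing collars gives
\begin{equation}\label{eq:cyl}
M_\phi\cup M_{\phi'}=M_{\phi'\phi},\qquad
(Y,\psi)\cup M_\phi=(Y,\psi\phi^{-1}),\qquad
M_\phi\cup(Y',\psi')=(Y',\psi'\phi).
\end{equation}

A \emph{split diagram} is a bordered diagram for a cobordism. The basepoint $z_+$ and a second point $z_-$ divide its boundary into a \emph{left} and a \emph{right} interval, carrying $-\Z$ and $\Z'$. Call it \emph{nice} if it is admissible and every region away from $z_\pm$ is a disk with at most four corners. Every cobordism has a nice diagram, by Theorem~\ref{thm:input}(b). From now on, all domains avoid both $z_+$ and $z_-$.

For diagrams $\HD_1$ and $\HD_2$ of composable cobordisms, form $\HD_1\cup\HD_2$ by gluing the right interval of $\HD_1$ to the left interval of $\HD_2$, stopping just short of $z_\pm$. The arcs ending there close up into $\alpha$-circles.

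\begin{lemma}\label{lem:glue}
The split diagram $\HD_1\cup\HD_2$ represents the composite cobordism, and it is nice if $\HD_1$ and $\HD_2$ are. Each of its bigons and half-strips lies in one of the $\HD_i$. Each of its rectangles either lies in one of the $\HD_i$, or is the union of two half-strips, one in each $\HD_i$, with the same chord.
\end{lemma}

\begin{proof}
The surface $F^\circ$ is a neighborhood of the interval together with a band along each $\alpha$-arc. Gluing along the former joins the thickened Heegaard surfaces. Gluing along a band then amounts to attaching a two-handle along the new $\alpha$-circle. This proves the first claim.

If the $\HD_i$ are nice, a new region away from $z_\pm$ is a union of two half-strips, hence a rectangle. A nonnegative periodic domain restricts to nonnegative periodic domains in the $\HD_i$, hence vanishes.

Finally, cut a polygon along the gluing interval, which misses the $\beta$-circles and has its ends outside the polygon. Each piece contains a $\beta$-side. Otherwise it would be a nonzero domain in some $\HD_i$ bounded by $\alpha$-curves and $\partial\Sigma_i$, whereas the $\alpha$-curves have connected complement. Bigons and half-strips have one $\beta$-side and rectangles have two, so the last claims follow.
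\end{proof}

\section{Bimodules and the pairing theorem}\label{sec:bimod}

Let $\HD$ be a provincially admissible split diagram from $\Z$ to $\Z'$, and put $\A=\A(\Z)$ and $\A'=\A(\Z')$. Define $\CFAA(\HD)$ by restricting $\CFA(\HD)$ along the first map in \eqref{eq:incl}, and $\CFDD(\HD)$ by extending scalars in $\CFD(\HD)$ along the second. By Theorem~\ref{thm:input}(a), these are invariants of the cobordism, up to $\simeq$ and up to homotopy equivalence respectively. Both constructions discard exactly the curves covering $z_-$.

Now let $\HD$ be nice, and label each of its two sides $A$ or $D$. Let $V$ be the span of the generators. The idempotent of a generator is given by its occupied arcs on an $A$ side, and by its unoccupied arcs on a $D$ side. With tensor products over the idempotents, put
\[
C^{AA}(\HD)=V,\quad C^{DA}(\HD)=\A\otimes V,\quad C^{AD}(\HD)=V\otimes\A',\quad C^{DD}(\HD)=\A\otimes V\otimes\A'.
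\]
The algebra acts by multiplication on a $D$ side, and by collections of half-strips on an $A$ side. Let $\partial\x$ be the sum of a term $\y$ for each empty bigon or rectangle from $\x$ to $\y$, and a term $a(\rho)\y$ or $\y a(\rho)$ for each empty half-strip with chord $\rho$ on a left or right $D$ side. Extend $\partial$ to the algebra factors by the Leibniz rule.

By Theorem~\ref{thm:input}(c), $C^{AA}(\HD)=\CFAA(\HD)$ and $C^{DD}(\HD)=\CFDD(\HD)$, and both are dg bimodules. The latter is cellular. Indeed, a cycle of generators, each occurring in the differential of the previous one, would give a nonzero nonnegative periodic domain, so the generators can be ordered to make $\partial$ strictly triangular. We make no claim yet about the mixed labels. If one circle has genus zero then its label is irrelevant, and we recover $\CFA$ or $\CFD$.

\begin{proposition}\label{prop:pair}
Let $\HD_1$ and $\HD_2$ be labelled nice diagrams for which $C(\HD_1)$ and $C(\HD_2)$ are dg bimodules. Suppose they are glued along $\Z$, with label $A$ on one of the glued sides and $D$ on the other. Then
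\[
C(\HD_1\cup\HD_2)=C(\HD_1)\otimes_{\A(\Z)}C(\HD_2),
\]
compatibly with $\partial$ and the outer actions. In particular, $C(\HD_1\cup\HD_2)$ is a dg bimodule.
\end{proposition}

\begin{proof}
By symmetry, let $\HD_1$ have the label $A$. The product $\x_1\otimes\x_2$ is nonzero exactly when $\x_1$ and $\x_2$ occupy complementary sets of the glued arcs, that is, when $\x_1\cup\x_2$ is a generator. This identifies the vector spaces. The outer actions agree because half-strips do not cross the gluing interval.

The terms of $\partial\x_1\otimes\x_2+\x_1\otimes\partial\x_2$ are of two kinds. Some come from empty polygons missing the gluing interval. The others have the form $\x_1\otimes a(\rho)\y_2=(\x_1\cdot a(\rho))\otimes\y_2$, and count pairs of empty half-strips with the same chord $\rho$. By Lemma~\ref{lem:glue}, these are exactly the terms of $\partial(\x_1\cup\x_2)$.
\end{proof}

\begin{definition}
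Choose nice diagrams $\HD$ for $M_\phi$ and $\ID$ for the identity cylinder of $\Z$. Set $\CFAA(\phi)=C^{AA}(\HD)$, $\CFDD(\phi)=C^{DD}(\HD)$ and
\[
\CFDA(\phi)=C^{DD}(\ID)\otimes_\A C^{AA}(\HD)=C^{DA}(\ID\cup\HD).
\]
\end{definition}

The last expression is the curve count of \cite[Section 6.3]{LOT2}, evaluated on the nice diagram $\ID\cup\HD$ for $M_\phi$. So these are the bimodules of that paper. Note that $\CFDA(\phi)$ is cellular as a left module.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1)--(3)]
Part (1) is the invariance of $\CFAA$ and $\CFDD$. For (2) and (3), use nice diagrams throughout. In each product the right factor is a cellular left module, so $\DTP$ is the ordinary tensor product. Applying Proposition~\ref{prop:pair} repeatedly identifies each product in (2) with $\CFA$ or $\CFD$ of the glued diagram, and \eqref{eq:cyl} identifies the manifold. Similarly, if $\ID'$ and $\HD'$ are the diagrams chosen for $\phi'$, then
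\begin{equation}\label{eq:triple}
C^{AA}(\HD)\otimes C^{DD}(\ID')\otimes C^{AA}(\HD')=C^{AA}(\HD\cup\ID'\cup\HD')\simeq\CFAA(\phi'\phi).
\end{equation}
Tensoring on the left with $C^{DD}(\ID)$ gives (3).
\end{proof}

\section{The identity bimodule}\label{sec:id}

Fix $\Z$ of genus $k$, and write
\[
\A=\A(\Z),\qquad K=C^{DD}(\ID),\qquad L=C^{AA}(\ID),\qquad E=K\otimes_\A L=\CFDA(\Id).
\]
We test $E$ against two split diagrams, one for each side. Neither has $\alpha$-circles, so both are provincially admissible. All bands below are attached orientably.

\subsection{The left action}

\begin{construction}\label{con:U}
Attach $2k$ bands to the top edge of a rectangle according to the matching, obtaining a copy $R$ of $F^\circ(\Z)$. Through each band run an $\alpha$-arc whose two ends descend to the bottom edge. The top edge has become a single arc of $\partial R$. Double $R$ along this arc, and take the doubled cocores of the bands as $\beta$-circles. Call the result $\U$.
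\end{construction}

The $\beta$-circles are meridians of the handlebody $R\times[-1,1]$, whose two ends are parametrized by the same arcs. So $\U$ represents $M_\Id$; it is the standard diagram of the identity. Each $\beta$-circle meets just the corresponding left and right arcs, once each. Hence there is one generator $\x_s$ for each set $s$ of unoccupied left arcs. The regions away from $z_\pm$ are octagons, one for each interval $[p,p+1]$, and each meets that interval on both the left and the right.

\begin{lemma}\label{lem:U}
$\CFDD(\U)\otimes_\A\kk\cong\A$ as left dg modules.
\end{lemma}

\begin{proof}
Every nonzero domain meets the right boundary, so every term of $\partial\x_s$ has its right coefficient in $\A_+$. The quotient is therefore $\bigoplus_s\A I(s)=\A$.
\end{proof}

\subsection{The right action}

\begin{construction}\label{con:T}
Let $n=4k$. In the triangle
\[
\{(u,v): u\ge0,\ v\le n+1,\ v-u\ge\tfrac13\}
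\]
draw the horizontal segments $v=p$ and the vertical segments $u=p$, for $p=1,\dots,n$. For each matched pair $\{p,p'\}$ attach two bands.
\begin{itemize}
\item The first is attached to the hypotenuse. One foot contains the ends of both segments numbered $p$, and the other those numbered $p'$. Through it, join the two horizontal segments, forming a right $\alpha$-arc, and join the two vertical segments. The two arcs cross once in the band. Give the crossing both of the names $(p,p)$ and $(p',p')$.
\item The second is attached to the edge $v=n+1$, at $u=p$ and $u=p'$. Its core closes the vertical arc into a $\beta$-circle, and its cocore is a left $\alpha$-arc.
\end{itemize}
Orient the surface so that its boundary runs upward along $u=0$. Put $z_\pm$ on the two boundary arcs separating the left arcs from the right ones. Call the result $\T$; see Figure~\ref{fig:T}.
\end{construction}

\begin{figure}[ht]
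\centering
\begin{tikzpicture}[scale=.65]
\fill[gray!30] (0,2) rectangle (2,4);
\foreach \p in {1,...,4}{
\draw[thick] (0,\p) node[left]{$\p$} -- (\p,\p);
\draw[dashed] (\p,\p) -- (\p,5);
\fill (\p,\p) circle (3pt);}
\draw[->] (0,0.4) -- (0,5);
\draw[fill=white] (2,4) circle (3pt);
\end{tikzpicture}
\caption{\textbf{The grid in $\T$ for $k=1$.} The $\alpha$-arcs are solid and the $\beta$-circles dashed. The bands are omitted, so each diagonal point appears twice. The shaded half-strip moves $(2,2)$ to $(2,4)$.}
\label{fig:T}
\end{figure}

We check that $\T$ is a split diagram. By the surgery condition on $\Z$, the hypotenuse and the top edge each remain a single arc after the bands are attached. So the surface has connected boundary and genus $2k$. The $2k$ $\beta$-circles are dual to the left arcs, so their complement is connected. Cutting along all the $\alpha$-arcs leaves the horizontal strips of the triangle, joined as the intervals of $\Z$ are joined by surgery, and this is connected too. The right interval of $\T$ carries $\Z$. We do not need to know which cobordism $\T$ represents.

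\begin{lemma}\label{lem:T}
$\CFAA(\T)\cong\A$ as right $\A$-modules.
\end{lemma}

\begin{proof}
The intersection points on the right arcs are the points $(p,q)$ with $p\le q$, and $(p,q)$ lies on the $\beta$-circle $M(p)$ and the arc $M(q)$. A set of these points, on distinct circles and distinct arcs, extends uniquely to a generator, since each unused $\beta$-circle must use its own left arc. Such a set is by definition a basis element $a$ of $\A$. Write $\x_a$ for the generator.

A domain contributing to the differential or to the right action meets the boundary only in $\{0\}\times[1,n]$. So we may exclude all regions meeting the rest of the boundary. The remaining regions are the grid squares $[u,u+1]\times[v,v+1]$ with $0\le u<v<n$, where a corner $(v,v)$ is understood to lie in a band. Thus Theorem~\ref{thm:input}(c) applies: we have a right dg module, and the polygons to be counted are coordinate rectangles. Only one corner of such a rectangle can lie on the diagonal.

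The grid points of $\x_{I(s)}$ all lie on the diagonal, so no rectangle starts at $\x_{I(s)}$. Hence $\x_1=\sum_s\x_{I(s)}$ is a cycle.

Now let $a=I(s)a$ be a basis element. A half-strip with chord $(p,q)$ has the form $[0,u]\times[p,q]$, and moves $(u,p)$ to $(u,q)$. If it starts on the diagonal then $u=p$. So exactly one collection of half-strips starts at $\x_{I(s)}$ and has the chords of $a$, and it ends at $\x_a$. Each of these half-strips has a corner on the diagonal and no diagonal point in its interior. Therefore they are empty, and none lies in the interior of another. It follows that $\x_1\cdot a=\x_a$.

The dg module map $a\mapsto\x_1\cdot a$ thus takes a basis to a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (4)]
We check the hypotheses of Lemma~\ref{lem:cancel}.

For (a), the bimodules $E\otimes K=C^{DD}(\ID\cup\ID\cup\ID)$, $K$ and $\CFDD(\U)$ all come from $M_\Id$, so they are homotopy equivalent. Applying $\cdot\otimes_\A\kk$ and Lemma~\ref{lem:U} gives homotopy equivalences of left modules
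\[
E\simeq E\otimes K\otimes\kk\simeq K\otimes\kk\simeq\A.
\]

For (b), let $\T'$ be a nice diagram for the cobordism represented by $\T$. By invariance and Lemma~\ref{lem:T}, $C^{AA}(\T')\simeq\A$ as right modules. So, as right modules,
\[
E\simeq C^{AA}(\T')\otimes E=C^{AA}(\T'\cup\ID\cup\ID)\simeq C^{AA}(\T')\simeq\A.
\]

Hypothesis (c) is part (3) of the theorem. Hence $E\simeq\A$ as bimodules.

By (3) and (4), the bimodules $\CFDA(\phi)$ and $\CFDA(\phi^{-1})$ are mutually inverse. Any two pointed matched circles of the same genus are related by some $\phi$, which gives the final assertion of the theorem.
\end{proof}

\section{The mapping class group action}\label{sec:mcg}

\subsection{Gradings}

We recall the gradings of \cite[Section 3.3 and Chapter 10]{LOT1}. The group $G'(\Z)$ consists of pairs $(j,h)$, where $j\in\frac12\mathbb Z$ and $h$ is an integer combination of the intervals $[p,p+1]$, subject to a parity condition. The element $\lambda=(1,0)$ is central. A basis element $a$ has degree $(\iota(a),[a])$, where $[a]$ is the sum of its chords and
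\[
\iota(a)=\inv(a)-\sum_{(p,q)\in a}m([a],p).
\]
Here $\inv(a)$ counts pairs of strands with $p<p'\le q'<q$, and $m([a],p)$ is the average multiplicity of $[a]$ on the two sides of $p$. In each such pair, $(p,q)$ contributes $1$ to $m([a],p')$. Each chord also contributes $\frac12$ at its own initial point. Therefore
\begin{equation}\label{eq:neg}
\iota(a)\le0,\quad\text{with equality only if $a$ is an idempotent.}
\end{equation}

The algebra is a direct sum according to the number of strands, and we treat each summand separately. Its degrees lie in a connected groupoid $\G(\Z)$. The objects are the sets $s$ of the given size, and the arrows from $s$ to $t$ are the $(j,h)$ with $M_*\partial h=t-s$. The automorphism group of each object is $G(\Z)$. The ``refinement data'' of \cite{LOT1,LOT2} are a choice of arrows from one object to all the others, and such a choice identifies $\G(\Z)$-sets with $G(\Z)$-sets. So we may grade modules by $\G(\Z)$-sets.

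A \emph{bitorsor} is a family of nonempty sets $S(s,t)$ with commuting actions of $\G(\Z)$ on the left and $\G(\Z')$ on the right, each free and transitive, on which the two $\lambda$'s agree. Bitorsors have products $S\times_{\G}S'$ and inverses, and an equivariant map between them is an isomorphism. By a \emph{graded equivalence} of bimodules we mean an isomorphism of their grading bitorsors together with a degree-preserving isomorphism in the derived category.

\begin{lemma}\label{lem:graded}
The bimodules of a mapping cylinder are graded by bitorsors, and the equivalences in parts (1), (3) and (4) of Theorem~\ref{thm:main} are graded.
\end{lemma}

\begin{proof}
For a domain $B$ from $\x$ to $\y$, let $\partial_LB$ and $\partial_RB$ record its multiplicities along the left and right intervals. Let $\mu(B)=e(B)+n_\x(B)+n_\y(B)$, where $e$ is the Euler measure and $n_\x$ is the sum of the average multiplicities at the points of $\x$.

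In \cite{LOT1}, the grading set of $\CFA$ or $\CFD$ is generated by symbols $\gr(\x)$, with one relation for each domain. The stabilizer of $\gr(\x)$ consists exactly of the elements given by periodic domains, and the equivalences of Theorem~\ref{thm:input}(a) respect these gradings. Restrict to the idempotents of the connected sum having a fixed number of strands on each side. An arrow between two of these has multiplicity zero at $z_-$. So the groupoid they span is the product of the left and right groupoids with the $\lambda$'s identified, and the relations read
\begin{equation}\label{eq:gr}
\gr(\y)=\lambda^{-\mu(B)}\,(0,\partial_LB)^{\pm1}\cdot\gr(\x)\cdot(0,\partial_RB)^{\pm1}.
\end{equation}
The signs are $+$ for $\CFAA$ and $-$ for $\CFDD$. (Powers of $\lambda^{1/2}$ are shared between the two factors so that each meets the parity condition.)

Consider a diagram for $M_\phi$. It has generators in every summand, because $\CFDA(\phi)$ is invertible. Since $H_1(M_\phi,\partial M_\phi)=0$, any two generators in a summand are joined by a domain. The periodic domains form the group $H_2(M_\phi,\partial M_\phi)$, which $\partial_L$ and $\partial_R$ each map isomorphically onto the first homology of the corresponding end. (For these descriptions of domains see \cite[Chapter 4]{LOT1}.) Thus the grading set has one orbit, and the stabilizer of $\gr(\x)$ is a complement both to $G(\Z)$ and to $G(\Z')$. So the grading set is a bitorsor. Any other bitorsor grading satisfying \eqref{eq:gr} receives an equivariant map from this one, and hence agrees with it.

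Give tensor products, in particular $\CFDA(\phi)$, the product grading. Part (1) is now graded. A domain in $\HD\cup\ID'\cup\HD'$ restricts to a domain in each piece. When the three relations \eqref{eq:gr} are multiplied, the values of $\mu$ add and the inner factors cancel in pairs. So the identification in \eqref{eq:triple} is graded, and hence so is part (3).

For (4), grade $E^\vee$ by the inverse of the bitorsor of $E$: a map has degree $\sigma^{-1}$ if it takes elements of degree $g\sigma$ to elements of degree $g$. Then $r$ preserves degrees, so every step of \eqref{eq:cancel} is graded.
\end{proof}

\subsection{Coherence}

\begin{lemma}\label{lem:rigid}
The only graded self-equivalence of $\CFDA(\phi)$ is the identity.
\end{lemma}

\begin{proof}
The functor $\CFDA(\phi^{-1})\DTP\cdot\DTP K$ takes $\CFDA(\phi)$ to $K$. It is faithful, because $\CFDA(\phi)\DTP\cdot\DTP L$ undoes it. So it suffices to treat $K$. Since $K$ is cellular and homotopy equivalent to $\CFDD(\U)$, a graded self-equivalence is represented by a homotopy equivalence $f$ from $\CFDD(\U)$ to itself.

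The complex $\kk\otimes\CFDD(\U)\otimes\kk$ has zero differential, and its basis elements $\x_s$ have distinct idempotents, so $f$ induces the identity on it. Thus $f(\x_s)$ is $\x_s$ plus terms $a\x_tb$, where $a$ and $b$ are basis elements which are not both idempotents. In particular, the automorphism of the bitorsor fixes $\gr(\x_s)$, and so is the identity.

Suppose that a term $a\x_tb$ occurs. Take a domain $B$ from $\x_s$ to $\x_t$, and add a periodic domain to arrange that $\partial_LB=[a]$. Compare $\gr(\x_s)=\gr(a)\gr(\x_t)\gr(b)$ with \eqref{eq:gr}. As the right action is free, we get $\iota(a)+\iota(b)=\mu(B)$. An octagon of $\U$ has Euler measure $-1$, and every generator occupies exactly two of its corners. So each octagon contributes $-1+\frac12+\frac12=0$ to $\mu(B)$. Hence $\iota(a)+\iota(b)=0$, contradicting \eqref{eq:neg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
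Fix a model of $\CFDA(\phi)$ for each mapping class. By Lemmas~\ref{lem:graded} and~\ref{lem:rigid}, there are unique graded equivalences
\[
\CFDA(\phi)\otimes\CFDA(\phi')\to\CFDA(\phi'\phi),\qquad\A(\Z)\to\CFDA(\Id).
\]
They induce the required natural isomorphisms. Each associativity or unit axiom compares two graded equivalences from one bimodule to some $\CFDA(\phi)$, and these agree by Lemma~\ref{lem:rigid}.

The product of a free transitive $\G(\Z)$-set with a bitorsor is a free transitive $\G(\Z')$-set. So, once a point of its bitorsor is chosen, $\mathcal F_\phi$ takes $G(\Z)$-graded modules to $G(\Z')$-graded ones. Being a tensor product, it commutes with shifts and mapping cones.
\end{proof}

\section{Duality and Hochschild homology}\label{sec:dual}

Two further theorems of \cite{LOT2} follow from the same description of $\CFDA$.

\begin{theorem}[{\cite[Theorems 6 and 7]{LOT2}}]\leavevmode
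\begin{enumerate}
\item If $Y$ is bordered by $\Z$, then $\CFA(Y)\simeq\Hom_{\A(-\Z)}(\CFDD(\Id),\CFD(Y))$.
\item If $\phi$ is a strongly based self-diffeomorphism of $F^\circ(\Z)$, then the Hochschild homology of $\CFDA(\phi)$ is the knot Floer homology $\widehat{\mathit{HFK}}$ of the binding of the open book with monodromy $\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have shown that $K\otimes L\simeq\A$. Read from right to left, $\ID$ is a nice diagram for the identity cylinder of $-\Z$, so also $L\otimes K\simeq\A$. Thus $\cdot\otimes K$ is an equivalence of derived categories, and its inverse is its right adjoint $\Hom(K,\cdot)$. It takes $\CFA(Y)$ to $\CFD(Y)$ by Theorem~\ref{thm:main}(2). This proves (1).

For (2), let $\HD$ be a nice diagram for $M_\phi$. Since $K$ is a cellular bimodule, the Hochschild homology of $K\otimes_\A C^{AA}(\HD)$ is computed by the complex $C^{AA}(\HD)\otimes_{\A\otimes\A^{\op}}K$. Glue $\HD$ to $\ID$ along their whole boundaries, keeping $z_\pm$ as basepoints. The proofs of Lemma~\ref{lem:glue} and Proposition~\ref{prop:pair} apply to both intervals at once. They show that the closed diagram is nice and admissible, and that our complex counts its empty bigons and rectangles. By \cite{SW}, it is the knot Floer complex of this diagram.

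The closed manifold is $M_\phi\cup_\partial M_\Id$, which is the open book. Its binding is the curve separating the two summands of the gluing surface $F((-\Z)\#\Z)$. This curve meets the Heegaard surface in $z_\pm$ and misses the compressing disks on both sides, so it is the knot which the basepoints specify.
\end{proof}

\begin{thebibliography}{LOT18}

\bibitem[Aur10]{Aur} D. Auroux, \emph{Fukaya categories of symmetric products and bordered Heegaard-Floer homology}, J. G\"okova Geom. Topol. \textbf{4} (2010), 1--54.

\bibitem[Kel94]{Ke1} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem[Kel01]{Ke2} B. Keller, \emph{Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. \textbf{3} (2001), 1--35.

\bibitem[LOT11]{LOT3} R. Lipshitz, P. S. Ozsv\'ath and D. P. Thurston, \emph{Heegaard Floer homology as morphism spaces}, Quantum Topol. \textbf{2} (2011), 381--449.

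\bibitem[LOT15]{LOT2} R. Lipshitz, P. S. Ozsv\'ath and D. P. Thurston, \emph{Bimodules in bordered Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015), 525--724.

\bibitem[LOT18]{LOT1} R. Lipshitz, P. S. Ozsv\'ath and D. P. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1216; arXiv:0810.0687.

\bibitem[SW10]{SW} S. Sarkar and J. Wang, \emph{An algorithm for computing some Heegaard Floer homologies}, Ann. of Math. (2) \textbf{171} (2010), 1213--1236.

\bibitem[Zar09]{Za1} R. Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

\bibitem[Zar10]{Za2} R. Zarev, \emph{Joining and gluing sutured Floer homology}, arXiv:1010.3496.

\bibitem[Zha14]{Zh1} B. Zhan, \emph{Explicit Koszul-dualizing bimodules in bordered Heegaard Floer homology}, arXiv:1403.6215.

\bibitem[Zha16]{Zh2} B. Zhan, \emph{Combinatorial proofs in bordered Heegaard Floer homology}, Algebr. Geom. Topol. \textbf{16} (2016), 2571--2636.

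\end{thebibliography}
\end{document}
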